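# Arbitrarily high superballistic exponents of a charged Rouse chain in a magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

A magnetic field makes the center of an oppositely charged Rouse dimer transiently superballistic, but its dynamic exponent stays below 3. Here we show that Rouse chains have no such ceiling. We consider neutral chains with identical springs, identical friction and charges $\pm q$. At strong fields, the order of the charges alone can make the mean squared displacement of the center of mass follow any nondecreasing curve, up to scale and to any accuracy. In particular, any positive exponent can be sustained over any number of decades in time. We also find the cost in chain length. For any charges and any field, a fixed exponent above 3 lasts at most of order $\log N$ decades in a chain of $N$ beads. Chains with unequal charges attain this order for each of the laws $t^5,t^7,\dots$. The mechanism is resonant transfer from short to long segments of the chain. All results are derived analytically.

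## I. Introduction

In the Rouse model [1] the spring forces cancel in the equation for the center of mass, whose mean squared displacement (MSD) is therefore exactly linear in time. Shinde, Sommer, Löwen and Sharma [2] found that a Lorentz force spoils this cancellation. The center of an oppositely charged dimer crosses over from slow to fast diffusion, with a dynamic exponent $\nu$ that can exceed 2. They reported a similar, wider crossover for chains with two oppositely charged blocks. Faedi and Sharma [3] have since obtained the equilibrium correlation functions of the dimer. Hlushchenko *et al.* [4] realized the same equations with coupled skyrmions, and showed that $1<\nu<3$ for a deterministic start and $1<\nu<2$ for a thermalized bond.

One might expect the cubic law to be the limit for longer chains too. Here we show that, once the sequence of positive and negative beads may be chosen, the only restriction on the shape of the MSD is that it increases. We complement this with a bound, valid for every chain, showing that sustained growth faster than $t^3$ requires many beads.

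Superballistic spreading is known for inertial particles that are driven [5,6] or prepared with a selected velocity [7]. In overdamped bead–spring models, the relaxation spectrum can be tuned to give a tagged bead any exponent between 0 and 1 [8]. The chains studied here have no inertia, no driving and a single temperature, yet they reach every positive exponent.

The physical picture is as follows. The growth rate of the MSD is the squared amplitude of the chain's response to a uniform kick. In a strong field this response is a weakly damped wave. At fixed elastic energy, a long wave has a larger amplitude than a short one. A suitable charge sequence divides the chain into resonators of equal frequency but different length, and passes the energy between them on a chosen schedule.

## II. Chain diffusion under Lorentz force

**Langevin equation.** We use the model of Ref. [2]. A linear chain of $N$ beads, joined by harmonic springs of zero rest length, moves in the plane perpendicular to the field $B$. Bead $j$ has Hall parameter $\kappa_j=q_jB/\gamma$. We set the friction $\gamma$, the spring constant and $k_BT$ to one, and write positions as complex numbers $z_j$. The friction tensor is then $\Gamma=\mathrm{diag}(1+i\kappa_j)$. The spring force is $-Lz$, where $z^\dagger Lz=\sum_j|z_{j+1}-z_j|^2$.

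The overdamped noise is nonwhite, and the diffusion tensor has an antisymmetric part [9]. That part drops out of the second-derivative term of the Fokker–Planck equation. The positions are thus distributed as in the Itô equation

$$\Gamma\,dz=-Lz\,dt+d\mathcal W,\qquad \langle d\mathcal W\,d\mathcal W^\dagger\rangle=4\,\mathbb I\,dt. \tag{1}$$

As for the dimer of Ref. [2], we start from $z(0)=0$. With $R=N^{-1}\sum_jz_j$, we define

$$S(t)=\langle|R(t)|^2\rangle,\qquad \nu(t)=tS'(t)/S(t).$$

By linearity, $S$ is also the variance of $R(t)$ for any other fixed initial conformation.

The matrix $e^{-\Gamma^{-1}Lt}\Gamma^{-1}$ is symmetric. Hence $NR(t)=\int_0^tu(t-t')^Td\mathcal W(t')$, where

$$\Gamma\dot u=-Lu,\qquad \Gamma u(0)=\mathbf 1=(1,\dots,1)^T. \tag{2}$$

The vector $u$ is the response to a uniform kick, and

$$S'(t)=\frac4{N^2}\|u(t)\|^2. \tag{3}$$

For $N=2$ this reproduces the MSD of Ref. [2].

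If $L\phi=\lambda\Gamma\phi$, then $\phi^\dagger L\phi=\lambda\,\phi^\dagger\Gamma\phi$, so $\mathrm{Re}\,\lambda>0$ unless $\phi$ is constant. The zero eigenvalue is simple because $\mathbf 1^T\Gamma\mathbf 1\ne0$. Since $\mathbf 1^T\Gamma u$ is conserved, $u$ tends exponentially to $N\mathbf 1/(N+i\sum_j\kappa_j)$. Every neutral chain therefore ends up diffusing like an uncharged one.

**Strong fields.** Let $\kappa_j=\kappa/a_j$ with fixed real $a_j\neq0$. As $\kappa\to\infty$, we have $i\kappa\,u(\kappa t)\to v(t)$ uniformly on bounded intervals, with

$$\dot v_j=ia_j(Lv)_j,\qquad v_j(0)=a_j,\qquad \kappa^2S'(\kappa t)\to\frac4{N^2}\|v(t)\|^2. \tag{4}$$

Equivalently, in terms of bond variables $p_1,\dots,p_{N-1}$ with fixed end values $p_0=0$ and $p_N=N$,

$$v_j=a_j(p_j-p_{j-1}),\qquad \dot p_j=-i(v_{j+1}-v_j),\qquad p_j(0)=j. \tag{5}$$

If the end beads are pinned, $a_1=a_N=0$, this is a Schrödinger equation $\dot p=iHp$. The operator $H$ has the quadratic form $\sum_ja_j|p_j-p_{j-1}|^2$.

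## III. Rouse Chains

We establish three results.

**(A) Any growth law occurs.** *Let $g\ge0$ be continuous on $[0,1]$ with $g(0)=0$, and let $\epsilon>0$. There are a neutral sequence $\sigma\in\{\pm1\}^N$ and constants $C,\tau>0$ such that, for all sufficiently large $\kappa$, the chain with $\kappa_j=\kappa\sigma_j$ obeys*

$$\big|C\kappa^2S'(\kappa\tau s)-g(s)\big|\le\epsilon\qquad(0\le s\le1). \tag{6}$$

Integrating Eq. (6) shows that every continuous nondecreasing curve starting from zero is a uniform limit of rescaled MSDs. By Eq. (3), no other continuous curve is.

The exponent can be prescribed as well. Given $s_0>0$ and a positive continuous function $\nu_*$ on $[s_0,1]$, let $F(s)=\exp[-\int_s^1\nu_*(s')\,ds'/s']$. Take $g=F'$ there, and extend it to $[0,s_0]$ with integral $F(s_0)$. Then $\nu(\kappa\tau s)$ approaches $\nu_*(s)$ uniformly on $[s_0,1]$ as $\epsilon\to0$.

**(B) Growth beyond $t^3$ needs long chains.** *For any charges, any field, any $t>0$ and any integer $M\geq1$,*

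$$S(Mt)\le\max\{\tfrac43M^3+18M,\;N^2M\}\,S(t). \tag{7}$$

Suppose $\nu\ge\nu_0>3$ throughout $[t,Mt]$, so that $S(Mt)\ge M^{\nu_0}S(t)$. Then either $M$ is below a constant depending only on $\nu_0$, or $M\le N^{2/(\nu_0-1)}$. The window spans at most of order $\log N$ decades.

**(C) This order is attained.** *For each integer $m\ge2$ and each $\epsilon>0$ there is $C>0$ with the following property. For all large $N$, some neutral chain of at most $N$ beads, with unequal charges, has $|\nu-(2m+1)|\le\epsilon$ throughout a window $[t,\,CN^{1/(5m)}t]$.*

We first derive (B). We then introduce the resonator mechanism, which gives (C) directly and (A) after two further steps.

**Arbitrary chains.** Write $u=c(t)\mathbf 1+u_\perp$ with $\mathbf 1^Tu_\perp=0$, so that $\|u\|^2=N|c|^2+\|u_\perp\|^2$. The elastic energy decreases, since $\frac{d}{dt}u^\dagger Lu=-2\|\dot u\|^2$. The nonzero eigenvalues of $L$ lie in $[4/N^2,4]$. Therefore

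$$\int_0^{Mt}\|u_\perp\|^2\le\frac{N^2}4M\int_0^tu^\dagger Lu\le N^2M\int_0^t\|u_\perp\|^2. \tag{8}$$

For $c$ we adapt Wiener's argument for positive definite functions (see Ref. [10]). Extend $c$ by $c(-t)=-c(t)^*$. Its derivative $\dot c$, including the jump at zero, is a finite measure. For $\omega\ne0$ let $\hat u=(i\omega\Gamma+L)^{-1}\mathbf 1$, so that $\mathbf 1^T\hat u=\hat u^\dagger(-i\omega\Gamma^\dagger+L)\hat u$. By Eq. (2), the Fourier transform of $\dot c$ is

$$\frac2N\,\mathrm{Re}\,(i\omega\mathbf 1^T\hat u)=\frac{2\omega^2}N\|\hat u\|^2\ge0.$$

Rescale time so that $t=1$, and put $I=\int_0^1|c|^2$. The tent functions $\psi_l(s)=\max(0,1-|s-l|)$ sum to one, and $\psi_0$ has a nonnegative Fourier transform. The convolution theorem gives

$$\big|\widehat{\psi_l\dot c}(\omega)\big|\le\widehat{\psi_0\dot c}(\omega). \tag{9}$$

Let $c_l$ be the mean of $c$ over $[l,l+1]$. At $\omega=0$, Eq. (9) reads $|c_l-c_{l-1}|\le2\,\mathrm{Re}\,c_0$. Thus $|c_l|\le(2l+1)\sqrt I$ for $l\ge0$.

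Since $\psi_0\dot c=(\psi_0c)'-\psi_0'c$, Eq. (9) also bounds the Sobolev norms:

$$\|\psi_l\dot c\|_{H^{-1}}\le\|\psi_0\dot c\|_{H^{-1}}\le\big(\|\psi_0c\|^2+\|\psi_0'c\|^2\big)^{1/2}\le2\sqrt I.$$

Let $f(s)=\int_l^s(c-c_l)$ on $[l,l+1]$, and $f=0$ elsewhere. Then $\|f\|\le\|f'\|/\pi$, and

$$\|f'\|^2=-\int f^*(\psi_l+\psi_{l+1})\,\dot c\le4\sqrt{I(1+\pi^{-2})}\,\|f'\|.$$

Hence $\int_l^{l+1}|c-c_l|^2\le18I$. Summing over $l=0,\dots,M-1$ gives $\int_0^M|c|^2\le(\frac43M^3+18M)I$. Together with Eqs. (3) and (8), this proves (B).

**Coupled resonators.** We use first-order degenerate perturbation theory in the following form. Let $\mathcal E_0$ be a closed semibounded quadratic form with discrete spectrum. Let $\mathcal E_1$ be a Hermitian form bounded in the form norm of $\mathcal E_0$, and let $H_\eta$ be the operator of $\mathcal E_0+\eta\mathcal E_1$. Write $\Pi_\lambda$ for the spectral projections of $H_0$, and $J_\lambda$ for the restriction of $\mathcal E_1$ to the corresponding eigenspace. For $p$ in the form domain and $\eta\to0$,

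$$e^{iH_\eta\theta/\eta}p=\sum_\lambda e^{i\lambda\theta/\eta}e^{iJ_\lambda\theta}\,\Pi_\lambda p+o(1), \tag{10}$$

in form norm and uniformly for $0\le\theta\le\pi/2$.

Indeed, by analytic perturbation theory [11] the eigenvalues near $\lambda$ are those of $\lambda+\eta J_\lambda$ up to $O(\eta^2)$, with eigenvectors that converge to eigenvectors of $J_\lambda$. Their form values converge too, so the convergence holds in form norm. This gives Eq. (10) for finite sums of modes. The propagators are uniformly bounded in form norm, which gives it for all $p$.

Now consider a row of cells labeled $r=-n+1,\dots,m$, with $n\ge2$. We call the $n$ cells with $r\le0$ the *reservoir* and the other $m$ the *ladder*. Let $\mathcal E_0$ describe uncoupled cells that share a simple eigenvalue $\lambda_1>0$. Suppose the normalized mode in cell $r$ takes the value $-\beta^{(r)}$ at its left end and $\beta^{(r)}>0$ at its right end.

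We perturb the cells in two ways. We multiply the form of cell $r$ by $1+\eta d_r$, and we add links $\eta\mu_r|[p]_r|^2$, where $[p]_r$ is the jump of $p$ from cell $r$ to cell $r+1$. On the mode amplitudes $b_r$ this gives

$$b^\dagger Jb=\sum_r\mu_r\big|\beta^{(r)}b_r+\beta^{(r+1)}b_{r+1}\big|^2+\lambda_1\sum_rd_r|b_r|^2. \tag{11}$$

Choosing first $\mu_r>0$ and then $d_r$, we can realize any real symmetric tridiagonal matrix with positive off-diagonal entries. We choose

$$b^\dagger Jb=-G\sum_{r<0}|b_{r+1}-b_r|^2+2\,\mathrm{Re}\Big[\sqrt{nm}\;b_0^*b_1+\sum_{r=1}^{m-1}\sqrt{(r+1)(m-r)}\;b_r^*b_{r+1}\Big]. \tag{12}$$

Let $b^{\rm in}$ be the unit vector that is uniform on the reservoir and zero on the ladder. The kernel of the $G$ term is spanned by $b^{\rm in}$ and the ladder sites. By Eq. (10) with small parameter $1/G$, the evolution of $b^{\rm in}$ for $G\to\infty$ is generated by the restriction of $J$ to this kernel.

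That restriction has couplings $\sqrt{(r+1)(m-r)}$ for $r=0,\dots,m-1$. It is the perfect-state-transfer matrix of Christandl *et al.* [12], namely twice the $x$ component of a spin $m/2$. It rotates $m$ aligned spins $1/2$, flipping each with probability $\sin^2\theta$. The squared amplitudes of $e^{iJ\theta}b^{\rm in}$ therefore tend uniformly to

$$\pi_r(\theta)=\binom mr\sin^{2r}\theta\,\cos^{2(m-r)}\theta,\qquad r=0,\dots,m, \tag{13}$$

where $r=0$ stands for the whole reservoir.

**Chains with unequal charges.** To realize this scheme in Eq. (5), give each cell $\ell_r=2$ bonds, except the last, which has $\ell_m=\ell\ge m$ bonds. Take $n=\ell^5$, so that $N\le3\ell^5$. Neighboring cells meet at a highly charged bead with $a_j=\eta\mu_r$. For now the two end beads are pinned. The beads inside cell $r$ have

$$a_j=(1+\eta d_r)\,a^{(r)},\qquad a^{(r)}=\frac1{4\sin^2(\pi/2\ell_r)}.$$

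The lowest nonconstant mode of each uncoupled cell is antisymmetric, with $\lambda_1=1$. An amplitude $b_r$ in this mode contributes $a^{(r)}|b_r|^2$ to $\|v\|^2$. Here $a^{(r)}=1/2$ for $r<m$, while $\ell^2/\pi^2\le a^{(m)}\le\ell^2/4$.

We split the initial vector $p_j=j$ into three parts and apply Eq. (10), followed by $G\to\infty$.

1. The cell averages stay in the eigenspace $\lambda=0$ and do not contribute to $v$.
2. The rest of the reservoir part is $\sqrt{n/2}\,b^{\rm in}$. By Eq. (13) it produces $\|v\|^2=\frac n2\big[\frac12(1-\pi_m)+a^{(m)}\pi_m\big]$.
3. The rest of the ladder part has the conserved value $\mathcal E_0=\frac{m-1}2+(\ell-1)a^{(m)}\le\ell^3$. It produces $\|v\|^2\le a^{(m)}\ell^3\le n/4$.

For $G$ large and then $\eta$ small, the triangle inequality yields

$$\Big|\,\|v(\theta/\eta)\|-\sqrt{na^{(m)}/2}\,\sin^m\theta\,\Big|<2\sqrt n\qquad(0\le\theta\le\pi/2). \tag{14}$$

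Now release the ends by taking $a_1>0$ small and $1/a_N=-\sum_{j<N}1/a_j$. The chain is then neutral, and Eq. (14) persists because $v$ depends continuously on the $a_j$.

Thus $\|v\|$ is proportional to $\sin^m\theta+O(1/\ell)$. Squaring and integrating, we find for $\kappa\to\infty$ and $\ell^{-1/m}\ll\theta\ll1$

$$\nu=2m+1+O\big(\theta^2+\ell^{-1}\theta^{-m}\big),$$

with constants depending only on $m$. The error is below $\epsilon$ on a window whose endpoints have a ratio proportional to $\ell^{1/m}$. Taking $\ell=\lfloor(N/3)^{1/5}\rfloor$ proves (C).

**Graded strings.** For (A) we first design a continuous string on an interval $[0,X]$, and afterwards encode it in signs. The string consists of cells of lengths $\ell_r$. In analogy with Eq. (5), we define

$$\mathcal E[p]=\int a|p'|^2dx+\eta\sum_r\mu_r|[p]_r|^2,\qquad p(t)=e^{iHt}x,\qquad V=ap', \tag{15}$$

where $H$ is the operator of $\mathcal E$ on $L^2(0,X)$ and derivatives of $p$ are taken inside the cells. In cell $r$, with relative coordinate $\xi\in[0,1]$, we take

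$$a=(1+\eta d_r)\,\ell_r^2A(\xi),\qquad A(\xi)=\min\{1,\,(40\xi)^{2/3},\,(40(1-\xi))^{2/3}\}.$$

The function $A$ vanishes at both ends, has a square-integrable derivative, and satisfies $\int_0^1d\xi/A=11/10$. Because $1/A$ is integrable, end values of $p$ are bounded in form norm, and Eq. (10) applies.

Let $e_k$ be the normalized eigenfunctions of $-(Ae')'=\lambda e$ with $Ae'=0$ at both ends. This is a regular Sturm–Liouville problem, with simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$. For odd $k$, $e_k$ is antisymmetric about $\xi=1/2$, with end values $\mp\beta_k$ and $\beta_k>0$. Every uncoupled cell has the spectrum $\{\lambda_k\}$, with modes $\ell_r^{-1/2}e_k$.

To keep the higher modes out of the ladder we will need the inequality

$$\chi_k<\chi_1\quad(k=3,5,\dots),\qquad \chi_k=4\beta_k^2/\lambda_k. \tag{16}$$

To prove it, set $w_k=Ae_k'$. These functions are orthogonal with weight $1/A$, with $\int w_k^2/A=\lambda_k$ and $\int w_k/A=2\beta_k$. Bessel's inequality for the constant function gives $\sum_{k\ \rm odd}\chi_k\le11/10$.

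The function $w_1$ is the Dirichlet ground state of $-w''=\lambda w/A$, so it is positive and concave. Any nonnegative concave function on $[0,1]$ satisfies $\max w\le2\int w$ and Favard's inequality $\int w^2\le\frac43(\int w)^2$ [13]. Hence

$$\int\frac{w_1^2}A\le\Big(\frac43+\frac4{10}\Big)\Big(\int w_1\Big)^2\le\frac{26}{15}\Big(\int\frac{w_1}A\Big)^2.$$

So $\chi_1\ge15/26$. This is more than half of $11/10$, which proves Eq. (16).

Given the target $g$, define $f$ on $[0,1]$ by $f(\sin^2\theta)=g(2\theta/\pi)$. For a large number $W$, take

$$\ell_r=1\quad(r\le0),\qquad \ell_r^2=1+Wf(r/m)\quad(r\ge0),\qquad n\ge m\,\ell_{\max}^5,$$

and choose $\mu_r,d_r$ to give Eq. (12). The two formulas for $\ell_0$ agree because $f(0)=0$.

Expand $\xi-\frac12=\sum_{k\ \rm odd}\alpha_ke_k$. Then $\alpha_1=\int w_1/\lambda_1>0$ and $\sum_k\lambda_k\alpha_k^2=\int A\le1$. Apart from its cell averages, which again do not contribute, the initial function $x$ has three parts. We follow each with Eq. (10).

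*Fundamental mode of the reservoir.* This part is $\alpha_1\sqrt n\,b^{\rm in}$. An amplitude $b_r$ contributes $\ell_r^2\|w_1\|^2|b_r|^2$ to $\|V\|^2$. As $G\to\infty$, this part therefore produces

$$\|V\|^2=n\alpha_1^2\|w_1\|^2\,[1+Wf_m(\sin^2\theta)],\qquad f_m(\sin^2\theta)=\sum_{r=0}^mf(r/m)\,\pi_r(\theta).$$

The function $f_m$ is the Bernstein polynomial of $f$, which converges uniformly to $f$ as $m\to\infty$.

*Higher modes of the reservoir.* For odd $k\ge3$, the link terms in Eq. (11) are multiplied by $\beta_k^2/\beta_1^2$ and the detuning terms by $\lambda_k/\lambda_1$. The part of $J_{\lambda_k}$ proportional to $G$ is thus

$$G\,\frac{\lambda_k}{\lambda_1}\sum_{r<0}\Big[\frac{\chi_k}{\chi_1}|b_r+b_{r+1}|^2-2|b_r|^2-2|b_{r+1}|^2\Big].$$

By Eq. (16) it is negative definite on the reservoir, and it vanishes on the ladder. By Eq. (10) with parameter $1/G$, the fraction of mode $k$ that reaches the ladder tends uniformly to zero as $G\to\infty$. In cell $r$, $\|V\|^2$ is at most $\ell_r^2$ times that cell's share of $\mathcal E_0$. Dominated convergence in $k$ then gives $\|V\|^2\le n+o(1)$ for all higher modes together.

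*Ladder.* This part has the conserved value $\mathcal E_0\le m\ell_{\max}^3$, so it produces $\|V\|^2\le m\ell_{\max}^5\le n$.

For $G$ large and then $\eta$ small, we conclude that

$$\Big|\,\|V(\theta/\eta)\|-\alpha_1\|w_1\|\sqrt{n\,[1+Wf_m(\sin^2\theta)]}\,\Big|\le3\sqrt n. \tag{17}$$

Moreover $\|a\|^2\le(1+O(\eta))(n+m\ell_{\max}^5)$, so we may assume $2\|a\|<3\sqrt n$.

**Chains with charges $\pm q$.** Fix the string just constructed. We build neutral sign sequences, with mesh $h\to0$, whose rescaled response $U$ obeys

$$\big|\,\|U(t)\|-\|V(t)\|\,\big|\le2\|a\|+o(1) \tag{18}$$

uniformly on bounded time intervals.

The string has the charge distribution

$$dQ=\frac{dx}a+\sum_r\frac{\delta_{y_r}}{\eta\mu_r},$$

where $y_r$ are the junctions between cells. Let $Q(x)$ be the charge in $[0,x]$. Integration by parts in Eq. (15) shows that $p$ is in the domain of $H$ exactly when $V=ap'$ lies in $H^1_0(0,X)$ and $dp=V\,dQ$. In that case $Hp=-V'$. The function $p=x$ qualifies, because $a\in H_0^1$ vanishes at the junctions. Consequently

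$$a\,dQ=dx,\qquad V'(t)=e^{iHt}a'. \tag{19}$$

*The sequence.* For a large integer $K$, put $h=X/K$, $x_j=jh$ and $\rho=h^{1/4}$. We use first-order sigma–delta quantization (see Ref. [14]). Starting from $Y_0=0$, define for $j=1,\dots,K$

$$\sigma_j=\begin{cases}+1,&\rho Y_{j-1}\le Q(x_j),\\-1,&\text{otherwise},\end{cases}\qquad Y_j=Y_{j-1}+\sigma_j.$$

Then attach a block of $K$ positive beads on the left and a block of $K+Y_K$ negative beads on the right. The chain is neutral. From here on, lattice vectors are regarded as step functions of mesh $h$ with the $L^2$ norm, and functions on $[0,X]$ are extended by zero.

*The quantization error.* Let $Q_h=\rho Y_j$ on $[x_j,x_{j+1})$, and let $\Delta=Q_h-Q$ on $[0,X]$. By induction, $\rho Y_j\le Q(x_j)+\rho$. After a minus sign we have $Q(x_j)-\rho<\rho Y_j\le Q(x_j)$, so minus signs are isolated.

Call a site *lagging* if $\rho Y_j\le Q(x_j)-\rho$. A lagging site $j<K$ has $\sigma_j=\sigma_{j+1}=+1$, and there are at most $Y_K=O(1/\rho)$ such pairs. The lagging sites thus occupy a length $O(\rho^3)$, on which $\Delta$ is bounded.

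At every other site, $Y_j\equiv j \pmod 2$ implies that $Y_j-Q(x_j)/\rho$ equals $\zeta_j$, the representative in $(-1,1]$ of $j-Q(x_j)/\rho$ modulo 2. Replacing $Q(x)$ by $Q(x_j)$ costs $O(\sqrt h)$ in $L^2$. Hence $\Delta=\rho\zeta+o(\rho)$ in $L^2$.

On a compact interval inside a cell, $Q'$ is continuous and positive. There, on the even and on the odd sites separately, $\zeta$ samples an asymptotically linear sawtooth of period of order $\rho\gg h$. Its average over each period tends to zero. Since $|\zeta|\le1$, it follows that $\zeta\to0$ weakly in $L^2$. For any fixed $\phi\in H_0^1(0,X)$ we obtain

$$\int_0^x\phi\,d\Delta=\phi(x)\Delta(x)-\int_0^x\phi'\Delta=\rho\,\phi\,\zeta+o(\rho)\quad\text{in }L^2. \tag{20}$$

At $x=X$ the same integral is $o(\rho)$.

*The lattice dynamics.* Let $v$ solve Eq. (4) with $a_j=\sigma_j$, and set $U(t)=\rho^3v(t/\rho h)$. Then $U(0)=\rho^3\sigma$, and

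$$U_j=\frac{\sigma_j}{\rho}(p_j-p_{j-1}),\qquad \dot p=-i\nabla U,\qquad(\nabla U)_j=\frac{U_{j+1}-U_j}h, \tag{21}$$

where now $p_j=\rho\sum_{l\le j}\sigma_lU_l$. For any solution of these linear equations, the two end values of $p$ are constant. If they vanish, $p$ evolves under the unitary group $e^{iH_ht}$ of the symmetric matrix $H_hp=-\nabla U$. The vector $\nabla U=i\dot p$ always evolves under this group.

Split $U=U^{\rm s}+U^{\rm f}$ into a slow and a fast solution. Initially, $U^{\rm s}$ equals $a(x_j)$ for $1\le j\le K$ and $\rho^3$ on the left block. On the right block it equals the constant that makes $\sum_j\sigma_jU^{\rm f}_j=0$.

*The fast part.* Initially $p^{\rm f}$ vanishes on the left block. By Eq. (19), it equals $x_j-\int_0^{x_j}a\,dQ_h=-\int_0^{x_j}a\,d\Delta$ on $[0,X]$. Across the right block it goes linearly from a value $o(\rho)$ to zero. Equation (20) gives $\|p^{\rm f}\|\le\rho\|a\|+o(\rho)$, and this norm is conserved. By Eq. (21), at all times

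$$\|U^{\rm f}(t)\|\le\frac2\rho\|p^{\rm f}\|\le2\|a\|+o(1). \tag{22}$$

*The slow part.* We first show that $e^{iH_ht}\to e^{iHt}$ strongly on $L^2(0,X)$, uniformly for bounded $t$. Let $Hp_\omega=\omega p_\omega$ and $\phi=ap_\omega'$, so that $dp_\omega=\phi\,dQ$ and $-\phi'=\omega p_\omega$. Define

$$P_j=p_\omega(0)+\int_0^{x_j}\phi\,dQ_h\qquad(0\le j\le K),$$

and let $P$ fall linearly to zero over a length of order $\sqrt\rho$ in each end block. By Eq. (20), $P\to p_\omega$ in $L^2$.

The vector $U$ associated with $P$ by Eq. (21) is exactly $\phi(x_j)$ for $1\le j\le K$. On each ramp it is a constant of size $O(\rho^{5/2})$. The four resulting jumps contribute $O(\rho^{5/2}/\sqrt h)=O(\sqrt\rho)$ to $\nabla U$ in $L^2$. Therefore $H_hP=-\phi'+o(1)=\omega P+o(1)$, and Duhamel's formula gives $e^{iH_ht}P=e^{i\omega t}P+o(1)$. The eigenfunctions $p_\omega$ are complete, so the strong convergence follows.

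On the end blocks $U^{\rm s}(0)$ is constant and $O(\rho^3)$, so $\nabla U^{\rm s}(0)\to a'$ in $L^2$. By Eq. (19), $\nabla U^{\rm s}(t)\to V'(t)$ in $L^2$. Summing from the left end gives, uniformly in $j$,

$$U^{\rm s}_j(t)=V(x_j,t)+U_*(t)+o(1),$$

where $U_*$ is the value at the leftmost bead.

On the left block this means $p^{\rm s}_j=\rho^{-3}(x_j+X)[U_*+o(1)]$. But $p^{\rm s}$ stays bounded in $L^2$ on that block, since it starts from $x_j+X$ and $\|\dot p^{\rm s}\|=\|\nabla U^{\rm s}\|$ is bounded. Hence $U_*\to0$, and $U^{\rm s}\to V$ uniformly. Together with Eq. (22), this proves Eq. (18).

*Conclusion.* For $h$ small, Eqs. (17) and (18) give

$$\frac{\|U(\theta/\eta)\|}{\alpha_1\|w_1\|\sqrt{nW}}=\sqrt{f_m(\sin^2\theta)}+O(W^{-1/2})\qquad(0\le\theta\le\pi/2),$$

with an absolute constant in the error term. Choose $m$ and then $W$ so that the square of the right side is within $\epsilon/2$ of $g(2\theta/\pi)$. Fix $n$, $G$, $\eta$ and $h$, in that order, as required above. Equation (4) then yields Eq. (6), with $\tau=\pi/(2\eta\rho h)$, for all sufficiently large $\kappa$. This proves (A).

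## IV. Discussion and Outlook

The cubic ceiling of the charged dimer [2,4] comes from its small number of beads. At any fixed $N$, Eq. (7) excludes a larger exponent over arbitrarily wide windows, however strong the field. When $N$ may grow, the same two kinds of beads and the same springs reproduce every increasing curve.

The initial condition matters, as Ref. [4] found for the dimer. If the initial conformation is thermalized, $R$ has stationary increments. The triangle inequality then gives $S_{\rm eq}(Mt)\le M^2S_{\rm eq}(t)$, so no exponent above 2 can be sustained. The laws found here describe the spread of $R$ about its mean when the initial conformation is known. They can therefore also be extracted from equilibrium trajectories by subtracting the conditional mean, in the spirit of the conditioning used in Ref. [7].

Results (A) and (C) are existence statements within the overdamped model of Ref. [2], which has no explicit electrostatic or hydrodynamic interactions. The constructions use long chains and very large Hall parameters, and we do not claim that they are within experimental reach.

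Two quantitative questions remain open. For the law $t^{2m+1}$, the widest window has an endpoint ratio between roughly $N^{1/(5m)}$ and $N^{1/m}$, and the true power of $N$ is unknown. For charges restricted to $\pm q$, our derivation gives no estimate of the chain length needed for a given curve.
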